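\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Unique continuation from a vacuum boundary and\\ determination of a gas flow by its free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
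We prove that a solution of the compressible Euler equations with a physical vacuum is determined, near the vacuum boundary, by the shape of that boundary together with the entropy, the vorticity and the boundary velocity at one instant. The same holds for the Euler--Poisson system if the gravitational field on the boundary is known. The dimension and the adiabatic exponent are arbitrary, the observed piece of the boundary may be as small as one likes in space and time, and no smallness, symmetry or analyticity is assumed. The main tool is a local Carleman estimate for degenerate wave operators with time-dependent coefficients. For flows close to a spherical star, the whole initial state is determined.

\medskip\noindent
\textbf{Keywords:} compressible Euler equations; physical vacuum; degenerate wave equations; unique continuation; Carleman estimate

\smallskip\noindent
\textbf{AMS Subject Classification:} 35B60; 35L80; 35Q31; 35R30; 35R35
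\end{abstract}

\section{Introduction}

We study a gas that borders on a vacuum, and ask whether the motion of its free surface reveals the flow underneath. The question arises in the seismology of stars and giant planets. It also arises when one tries to recover a long water wave from its run-up on a beach.

Let the gas have velocity $v$, density $\rho$, entropy $S$ and pressure $p=\rho^\gamma e^S$, with $\gamma>1$. Put $\kappa=\gamma-1$, $h=\frac\gamma\kappa p^{\kappa/\gamma}$, $\theta=e^{S/\gamma}$ and $D=\partial_t+v\cdot\nabla$. The equations of motion in $\R^n$ are
\begin{equation}\label{euler}
\left\{
\begin{array}{l}
Dh+\kappa h\dv v=0,\\
Dv+\theta\nabla h+\nabla U=f(t,x,v),\\
D\theta=0,\\
\Delta U=K\rho,\qquad \rho=(\kappa h/\gamma)^{1/\kappa}/\theta .
\end{array}\right.
\end{equation}
Here $f$ is a given smooth force and $K$ is a constant. Without self-gravitation, $K=0$ and $U=0$. The shallow water system over a smooth bottom is the case $n=\gamma=2$, $\theta=1$, $K=0$. The sound speed $c$ is given by $c^2=\kappa\theta h$. The free boundary $\Gamma$ is a \emph{physical vacuum} if $h=0$ and $\nabla h\ne0$ on $\Gamma$. For the well-posedness of the initial value problem in this regime see \cite{CS,JM,IT,LL,LXZ}.

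Much less is known about the passage from $\Gamma$ back to the solution. Rybkin, Pelinovsky and their co-authors \cite{RPP,RBPAP} solve this inverse problem for one-dimensional shallow water on a plane beach or in a power-shaped bay, where a hodograph transformation makes the equations linear. In several dimensions the available boundary results concern linear waves. For the time-independent `gas giant' metrics of \cite{HIKM}, de Hoop, Kykk\"anen and Tr\'elat \cite{HKT} prove observability from the whole boundary in sufficiently long time, extending work of Gueye \cite{Gu}. Jena and Shao \cite{JS}, following \cite{ESV}, allow time-dependent lower order terms for waves with an inverse-square boundary potential. They also observe the whole boundary for a long time, assume convexity, and leave degenerate wave operators for future work. Uhlmann, Yi and Zhai \cite{UYZ} determine an Euler flow away from vacuum, but from active measurements rather than one observation. We know of no published theorem that determines a multidimensional nonlinear gas flow from its free surface.

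Two obstacles stand in the way. First, the data are carried by a hypersurface that is not spacelike, and the equation for the difference of two solutions has coefficients that depend on time and are not analytic. Tataru's theorem \cite{Ta} does not apply. In such a situation uniqueness can fail for linear wave equations \cite{AB}, and it can fail for analytic nonlinear systems \cite{Me}. Second, the system is not a wave equation. Vorticity and entropy travel with the particles and can be invisible on $\Gamma$, and the velocity gradient has to be recovered from a div--curl system, whose Carleman estimate loses half a power of the large parameter.

We show that the degeneracy of $c$ removes the first obstacle, and that information at a single instant removes the second. Our main result, Theorem~\ref{thm:local}, concerns two flows that share a piece of their vacuum boundary, however small, and the gravitational field on it. If at one time they have the same entropy, vorticity and boundary velocity, then they coincide near that piece. None of these three conditions can be dropped (Example~\ref{ex:shear}). Theorem~\ref{thm:global} continues the equality into the interior across pseudoconvex surfaces. As a consequence, the whole state of a star close to spherical equilibrium is determined (Corollary~\ref{cor:star}). The results are qualitative: we prove no stability estimate.

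The proof relies on a Carleman estimate for operators modelled on $\partial_t^2-r^\alpha\Delta$ in $\{r>0\}$, for $0<\alpha<2$. Its weight decreases away from the degenerate boundary and is convex in the intrinsic distance. Cannarsa, Tort and Yamamoto \cite{CTY} used a weight with these two properties for a parabolic equation in one space dimension. Weights whose level sets close up on a singular boundary appear in Mazzeo \cite{Ma} and in Holzegel and Shao \cite{HS}; in the anti-de Sitter setting of \cite{HS}, unlike ours, a minimal observation time is required. The splitting of \eqref{euler} into wave, div--curl and transport equations is well known, see \cite{Sp}. Integration from a distinguished time inside a Carleman estimate is the device of Bukhgeim and Klibanov \cite{BK}, and in the interior we use H\"ormander's convexification \cite[Chapter 28]{Ho}. All the estimates we need are proved below.

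Section~\ref{se:carleman} contains the Carleman estimates. Section~\ref{se:uc} deduces unique continuation for linear degenerate wave equations. Section~\ref{se:euler} treats the gas flow.

\section{A Carleman estimate with a weight singular at the boundary}\label{se:carleman}

Write $a=(a^1,\dots,a^n)=(y,r)$ with $y\in\R^{n-1}$. For $T,y_0>0$ and $0<r_0\le1$ let
\[
\cC=\{(t,y,r):\ |t|<T,\ |y|<y_0,\ 0<r<r_0\}.
\]
Let $(A^{ij})\in C^1(\overline\cC)$ be a symmetric positive definite matrix with inverse $(A_{ij})$. For $0<\alpha<2$ we consider
\[
P=\partial_t^2-r^\alpha A^{ij}\partial_i\partial_j ,
\]
with summation over repeated indices. We use the metrics
\[
g_0=r^{-\alpha}A_{ij}\,da^ida^j,\qquad g=-dt^2+g_0,\qquad g_+=dt^2+g_0 .
\]
Norms of tensors with respect to $g_+$ are denoted by $|\cdot|_+$, so that $|du|_+^2=u_t^2+r^\alpha A^{ij}\partial_iu\,\partial_ju$. The function
\[
\ell=r^{1-\alpha/2}(A^{nn})^{-1/2}
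\]
is comparable to the $g_0$-distance from $\{r=0\}$, and $\nu=\ell\,dr/r$ is a unit covector.

\begin{example}
For $P=\partial_t^2-r^\alpha\Delta$, a ray tangent to a level set of $r$ satisfies $\ddot r=-\frac\alpha2r^{\alpha-1}$ at the point of tangency. Thus rays bend towards the boundary on the time scale $\ell$, which tends to zero with $r$. This is why a short observation time will suffice.
\end{example}

\subsection{Statement of the estimate}

Given $k\ge 2/(2-\alpha)$, $0<\eps<r_0$ and $\tau\ge1$, define
\begin{equation}\label{weight}
\zeta=1-\frac{t^2}{T^2}-\frac{|y|^2}{y_0^2},\qquad \psi=\frac{r}{\zeta^{k}},\qquad \phi=-\tau\log\psi,\qquad
\cL_\eps=\{\zeta>0,\ 0<\psi<\eps\}.
\end{equation}
The lens $\cL_\eps$ is a one-sided neighbourhood of $\{r=0,\ \zeta>0\}$. For any weight $\phi$ we write $\|u\|_\phi=\|e^\phi u\|_{L^2}$, with Lebesgue measure.

\begin{theorem}\label{thm:carleman}
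There are positive constants $C,\eta_0,\tau_0$, depending only on $\alpha,n,\cC$ and $A$, with the following property. If $k\eps^{1-\alpha/2}\le\eta_0$ and $\tau\ge\tau_0$, then every $q\in C_c^2(\cL_\eps)$ satisfies
\begin{equation}\label{carleman}
\tau^{1/2}\big\|\ell^{-1}|dq|_+\big\|_\phi+\tau^{3/2}\|\ell^{-2}q\|_\phi\le C\|Pq\|_\phi .
\end{equation}
\end{theorem}

It will matter that $C$ does not depend on $k$.

\subsection{Proof of Theorem \ref{thm:carleman}}

The following lemma holds for any $C^1$ Lorentzian metric $g$ on an open set $O\subset\R^{1+n}$. We let $\Box u$ be the divergence, with respect to Lebesgue measure, of the $g$-gradient of $u$. Hessians are taken with respect to $g$, and bilinear forms act on covectors by raising indices with $g$.

\begin{lemma}\label{lem:identity}
Let $\phi\in C^2(O)$, $\mu\in C^1(O)$ and $m=\Box\phi+\mu$. If $q\in C_c^2(O)$ is real and $u=e^\phi q$, then
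\begin{multline}\label{identity}
\int(2\Hess\phi-mg)(du,du)+\int(2\Hess\phi+mg)(d\phi,d\phi)\,u^2\\
\le\frac14\int(e^\phi\Box q+mu)^2+\int u\,g(d\mu,du).
\end{multline}
\end{lemma}

\begin{proof}
We have $e^\phi\Box q+mu=S_1+S_2$, where
\[
S_1=\Box u+g(d\phi,d\phi)u,\qquad S_2=-2g(d\phi,du)+\mu u .
\]
Integration by parts gives
\begin{align*}
-2\int\Box u\,g(d\phi,du)&=\int 2\Hess\phi(du,du)-\Box\phi\,g(du,du),\\
-2\int g(d\phi,d\phi)\,u\,g(d\phi,du)&=\int\big(2\Hess\phi(d\phi,d\phi)+\Box\phi\,g(d\phi,d\phi)\big)u^2,\\
\int S_1\,\mu u&=\int-\mu\,g(du,du)+\mu\,g(d\phi,d\phi)u^2-u\,g(d\mu,du).
\end{align*}
Add these identities and use $S_1S_2\le\frac14(S_1+S_2)^2$.
\end{proof}

We now return to the metric of $P$ and the weight \eqref{weight}. Put $\eta=k\eps^{1-\alpha/2}$. Since $k(1-\alpha/2)\ge1$, on $\cL_\eps$ we have
\begin{equation}\label{small}
k\ell/\zeta\le C\eta,\qquad \ell+r\le C\eta .
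\end{equation}
Let $L=-\log r$, so that $\phi=\tau(L+k\log\zeta)$ and $dL=-\ell^{-1}\nu$. The spatial Christoffel symbols of $g$ are those of the metric $(A_{ij})$, which are bounded, plus
\[
\tfrac\alpha2\big(\delta_i^l\,\partial_jL+\delta_j^l\,\partial_iL-A_{ij}A^{ll'}\partial_{l'}L\big).
\]
The other nonzero symbols are $\Gamma^l_{tj}=\frac12A^{li}\partial_tA_{ij}$ and $\Gamma^t_{ij}=\frac12r^{-\alpha}\partial_tA_{ij}$, and they are bounded in the norm $|\cdot|_+$. Consequently
\[
\Hess L=\ell^{-2}\big((1-\alpha)\nu^2+\tfrac\alpha2g_0\big)+O(\ell^{-1}),\qquad
\Box L=-\partial_i(r^{\alpha-1}A^{in})=\ell^{-2}\big(1-\alpha+O(r)\big),
\]
and
\[
|d\log\zeta|_+\le C\zeta^{-1},\qquad |\Hess\log\zeta|_++|\Box\log\zeta|\le C(\zeta^{-2}+\ell^{-1}\zeta^{-1}).
\]
By \eqref{small}, with errors measured in $|\cdot|_+$ and $\eta\le1$,
\begin{gather*}
d\phi=-\tau\ell^{-1}\big(\nu+O(\eta)\big),\qquad \Box\phi=\tau\ell^{-2}\big(1-\alpha+O(\eta)\big),\\
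\Hess\phi=\tau\ell^{-2}\big((1-\alpha)\nu^2+\tfrac\alpha2g_0+O(\eta)\big).
\end{gather*}

Set $m_0=\frac12\min(\alpha,2-\alpha)$ and choose $\mu=(m_0-1+\alpha)\tau\ell^{-2}$. Then $m=\tau\ell^{-2}(m_0+O(\eta))$ and $|d\mu|_+\le C\tau\ell^{-3}$. The two quantities on the left of \eqref{identity} become
\begin{align*}
2\Hess\phi-mg&=\tau\ell^{-2}\big(m_0\,dt^2+(\alpha-m_0)g_0+2(1-\alpha)\nu^2+O(\eta)\big),\\
(2\Hess\phi+mg)(d\phi,d\phi)&=\tau^3\ell^{-4}\big(2-\alpha+m_0+O(\eta)\big).
\end{align*}
Apart from the error, the bracket in the first line has eigenvalues $m_0$, $\alpha-m_0$ and $2-\alpha-m_0$ relative to $g_+$. All of them are at least $m_0$. For small $\eta$, Lemma~\ref{lem:identity} therefore gives
\[
\frac{m_0}2\int\tau\ell^{-2}|du|_+^2+\tau^3\ell^{-4}u^2\le\frac12\|\Box q\|_\phi^2+C\int\tau^2\ell^{-4}u^2+\tau\ell^{-3}|u|\,|du|_+ .
\]
The last integral is absorbed when $\tau$ is large. Since $e^\phi|dq|_+\le|du|_++C\tau\ell^{-1}|u|$, we obtain \eqref{carleman} with $\Box$ in place of $P$. Finally $|\Box q+Pq|\le C\ell^{-1}|dq|_+$, and this term is absorbed too. \qed

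\subsection{Two first order estimates}

Here $\nabla$, $\Delta$ and $\dv$ are Euclidean, and $\curl w=(\partial_iw_j-\partial_jw_i)_{i<j}$.

\begin{lemma}\label{lem:divcurl}
Given $M\ge1$, there are $C,\eta_1>0$, depending only on $M$ and $n$, with the following property. Let $O\subset\R^n$ be open, let $s>0$ be continuous on $O$, and let $\tau\ge1$. Suppose that $\phi\in C^2(O)$ has no critical point and that, with $\bn=-\nabla\phi/|\nabla\phi|$,
\[
\Delta\phi\ge\frac{\tau}{Ms^2},\qquad|\nabla\phi|\le\frac{M\tau}{s},\qquad|\nabla\bn|\le\frac{\eta_1}{s}.
\]
Then every $w\in C_c^2(O;\R^n)$ satisfies
\[
\tau^{1/2}\|w/s\|_\phi+\tau^{-1/2}\|\nabla w\|_\phi\le C\big(\|\dv w\|_\phi+\|\curl w\|_\phi\big).
\]
\end{lemma}

\begin{proof}
Let $u=e^\phi w$ and $E^2=\|\dv w\|_\phi^2+\|\curl w\|_\phi^2$. Norms without a subscript are unweighted. From $\|\nabla u\|^2=\|\dv u\|^2+\|\curl u\|^2$ we get
\begin{equation}\label{gradu}
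\|\nabla u\|\le E+M\tau\|u/s\| .
\end{equation}
The field $F_j=e^\phi\big(\bn_j\dv w+\bn_i(\partial_iw_j-\partial_jw_i)\big)$ satisfies $\|F\|\le E$. In terms of $u$,
\[
F_j=\partial_{\bn}u_j+|\nabla\phi|\,u_j+(\bn_j\partial_iu_i-\bn_i\partial_ju_i).
\]
Bound $|F|^2$ below by twice the scalar product of the first term with the rest. This gives
\[
E^2\ge-\int\nabla\phi\cdot\nabla|u|^2+2\int\bn_l\bn_j\big(\partial_lu_j\,\partial_iu_i-\partial_iu_j\,\partial_lu_i\big).
\]
The first term on the right equals $\int\Delta\phi\,|u|^2$. The last bracket equals $\partial_l(u_j\partial_iu_i)-\partial_i(u_j\partial_lu_i)$, so the last integral is bounded by $C\int|\nabla\bn||u||\nabla u|$. By \eqref{gradu},
\[
M^{-1}\tau\|u/s\|^2\le E^2+C\eta_1\|u/s\|\big(E+M\tau\|u/s\|\big).
\]
For small $\eta_1$ it follows that $\tau^{1/2}\|u/s\|\le CE$. To conclude, use \eqref{gradu} and $\|\nabla w\|_\phi\le\|\nabla u\|+M\tau\|u/s\|$.
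\end{proof}

\begin{lemma}\label{lem:transport}
Let $I\subset\R$ be open and let $\phi\in C^1(I)$ satisfy $t\phi'(t)\le-\Lambda t^2$. If $Y\in C_c^1(I;\R^N)$, extended by zero, vanishes at $t=0$, then $2\Lambda\|Y\|_\phi^2\le\|Y'\|_\phi^2$.
\end{lemma}

\begin{proof}
With $u=e^\phi Y$ we have
\[
\int e^\phi Y'\cdot\frac ut=\int(u'-\phi'u)\cdot\frac ut\ge\frac12\|u/t\|^2+\Lambda\|u\|^2 .
\]
The left side is at most $\frac12\|Y'\|_\phi^2+\frac12\|u/t\|^2$.
\end{proof}

\section{Unique continuation for degenerate waves}\label{se:uc}

We call a function on $\cC$ \emph{flat} if it is $O(r^j)$ for every $j$.

\begin{theorem}\label{thm:linear}
Let $0<\alpha<2$ and let $q\in C^2(\cC;\mathbb C^N)$ satisfy
\begin{equation}\label{ineq}
|Pq|\le M\big(\ell^{-1}|dq|_++\ell^{-2}|q|\big)
\end{equation}
for some $M$. If $q$ and its first derivatives are flat, then $q=0$ in a lens $\cL_{\eps/4}$ that does not depend on $q$ or $M$.
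\end{theorem}

\begin{proof}
Fix $k$ and $\eps$ as in Theorem~\ref{thm:carleman}. Take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$, and set
\begin{equation}\label{cutoff}
\chi_j=\chi(\psi/\eps)\,\big(1-\chi(jr)\big)\in C_c^\infty(\cL_\eps).
\end{equation}
Since $\zeta\ge r/\eps$ on $\cL_\eps$, the first and second derivatives of $\chi_j$ are $O(r^{-2})$ uniformly in $j$. They are supported in $\{\psi\ge\eps/2\}\cup\{r\le1/j\}$.

Apply \eqref{carleman} to the real and imaginary parts of the components of $\chi_jq$. For large $\tau$ the terms coming from \eqref{ineq} are absorbed. We are left with $\|\chi_jq\|_\phi\le C\|R_j\|_\phi$, where $R_j$ is flat uniformly in $j$ and is supported where the derivatives of $\chi_j$ are. Because $e^\phi=\psi^{-\tau}\le r^{-\tau}$, the contribution of $\{r\le1/j\}$ tends to zero as $j\to\infty$. Hence
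\begin{equation}\label{finish}
(\eps/4)^{-\tau}\|q\|_{L^2(\cL_{\eps/4})}\le C'(\eps/2)^{-\tau},
\end{equation}
with $C'$ independent of $\tau$. Let $\tau\to\infty$.
\end{proof}

For the acoustic equation of a polytropic atmosphere, flatness follows from the vanishing of a single trace.

\begin{corollary}
Let $\alpha=1$ and let $q\in C^\infty(\overline\cC)$ solve $Pq=B^0q_t+B^i\partial_iq+Vq$, where the coefficients are continuous on $\overline\cC$ and $B^n>0$ on $\{r=0\}$. If $q=0$ on $\{r=0\}$, then $q=0$ in $\cL_{\eps/4}$.
\end{corollary}

\begin{proof}
Suppose that $q=r^mq_m(t,y)+O(r^{m+1})$ with $m\ge1$. The terms of order $r^{m-1}$ in the equation give $m\big((m-1)A^{nn}+B^n\big)q_m=0$, so $q_m=0$. By induction $q$ and its derivatives are flat, and Theorem~\ref{thm:linear} applies.
\end{proof}

\begin{remark}
Theorem~\ref{thm:linear} fails at both ends of the range of $\alpha$. For $\alpha=0$ and $n\ge2$, Alinhac and Baouendi \cite{AB} construct smooth $q$ and $V$ with $(\partial_t^2-\Delta)q=Vq$ and with support of $q$ locally equal to $\{r\ge0\}$. For $\alpha=2$, the flat function $q=\exp(-e^{-t}/r)$ solves $(\partial_t^2-r^2\Delta)q=q_t$.
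\end{remark}

\section{From unique continuation to the determination of a flow}\label{se:euler}

\subsection{Regular flows and the main theorem}

Let $Q\subset\R_t\times\R^n_x$ be open. Let $\Gamma$ be a relatively open smooth piece of $\partial Q$, transversal to the hyperplanes $t=\text{const}$, with $Q$ on one side of it.

\begin{definition}
A \emph{regular flow} is a solution $(h,v,\theta,U)\in C^\infty(Q)$ of \eqref{euler} such that:
\begin{itemize}
\item[(i)] $Z_1\cdots Z_j(h,v,\theta)\in C^2(Q\cup\Gamma)$ for all $j\ge0$ and all smooth vector fields $Z_1,\dots,Z_j$ tangent to $\Gamma$;
\item[(ii)] $\theta>0$ on $Q\cup\Gamma$, $h>0$ in $Q$, and $h=0$, $\nabla h\neq0$ on $\Gamma$.
\end{itemize}
\end{definition}

Condition (i) holds if the solution is smooth up to $\Gamma$. It also admits the fractional powers of the distance to $\Gamma$ that self-gravitation produces, for instance in Lane--Emden stars. By \eqref{euler}, $D$ is tangent to $\Gamma$, and $\nabla U$ and its iterated tangential derivatives are $C^1$ up to $\Gamma$.

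\begin{theorem}\label{thm:local}
Let $(h_i,v_i,\theta_i,U_i)$, $i=1,2$, be regular flows in $Q\cup\Gamma$ with the same $\gamma,K,f$, and suppose that $\nabla U_1=\nabla U_2$ on $\Gamma$. Let $z(t)\in\Gamma$, $|t|<T$, be a particle path of the first flow. Assume that, at time $t=0$ and near $z(0)$,
\begin{equation}\label{data}
\theta_1=\theta_2\ \text{ in }Q,\qquad\curl v_1=\curl v_2\ \text{ in }Q,\qquad v_1=v_2\ \text{ on }\Gamma .
\end{equation}
Then $(h_1,v_1,\theta_1,\nabla U_1)=(h_2,v_2,\theta_2,\nabla U_2)$ in a neighbourhood of the path in $Q\cup\Gamma$.
\end{theorem}

Without self-gravitation, the only information used at times $t\ne0$ is that the two flows have the same boundary $\Gamma$.

\begin{example}\label{ex:shear}
Let $n\ge2$, $K=0$, $f=-e_n$ and $Q=\{x_n<0\}$. For any smooth functions $V$ and $\Theta>0$,
\[
v=V(x_n)e_1,\qquad\theta=\Theta(x_n),\qquad h=\int_{x_n}^0\frac{ds}{\Theta(s)},\qquad U=0
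\]
is a regular flow with boundary $\{x_n=0\}$. Varying $\Theta$, $V'$ or $V(0)$ separately shows that each condition in \eqref{data} is needed.
\end{example}

From now on $h=h_1$, $D=\partial_t+v_1\cdot\nabla$, $c^2=\kappa\theta_1h_1$ and $\cP=D^2-c^2\Delta$. The differences
\[
q=h_1-h_2,\qquad w=v_1-v_2,\qquad\sigma=\theta_1-\theta_2,\qquad b=\nabla(U_1-U_2)
\]
satisfy
\begin{gather}
Dq+w\cdot\nabla h_2+\kappa h\dv w+\kappa q\dv v_2=0,\label{d1}\\
Dw+\theta_1\nabla q+\sigma\nabla h_2+b=\mathcal Bw,\label{d2}\\
D\sigma+w\cdot\nabla\theta_2=0,\label{d3}\\
\curl b=0,\qquad|\dv b|\le C\big(|q|/h+|\sigma|\big).\label{d4}
\end{gather}
Here $\mathcal B$ is a matrix of class $C^1(Q\cup\Gamma)$. Constants are uniform on compact subsets of $Q\cup\Gamma$, and \eqref{d4} uses that $h_1$ and $h_2$ are comparable there.

\subsection{Vanishing of infinite order}

Choose smooth coordinates $(y,r)$ on the slice $t=0$, centred at $z(0)$, with $r>0$ in the gas and $r=0$ on $\Gamma$. Transport them by the first flow. After decreasing $T$ by an arbitrarily small amount, and taking $y_0,r_0$ small, we obtain a $C^2$ parametrization $x=X(t,y,r)$ by $\overline\cC$ which is smooth for $r>0$. In these coordinates $D=\partial_t$, the path is $\{y=0,\ r=0\}$, and $h_i=rH_i$ with $0<H_i\in C^1(\overline\cC)$. We may assume that \eqref{data} holds on $\overline\cC\cap\{t=0\}$. The symbol $\nabla$ still denotes the gradient in $x$, and vectors keep their Cartesian components.

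\begin{lemma}\label{lem:flat}
After a further arbitrarily small reduction of $\cC$, the functions $q,w,\sigma,b$ and their first derivatives are flat.
\end{lemma}

\begin{proof}
Write $u\in\cO^m$ if $u=O(r^{m'})$ for every $m'<m$, uniformly on compact subsets of $\{|t|<T,\ |y|<y_0,\ 0\le r<r_0\}$. If $u$ is one of $q,w,\sigma,b$, then
\begin{equation}\label{interp}
u\in\cO^m\quad\Longrightarrow\quad\partial_tu,\ \partial_yu,\ r\partial_ru\in\cO^m .
\end{equation}
To see this, flatten $\Gamma$ by a smooth chart and replace the normal variable by its logarithm. By (i), all derivatives of $u$ in the new variables are bounded. The inequality $\|\partial u\|_\infty\le C\|u\|_\infty^{1-1/j}\|u\|_{C^j}^{1/j}$ on boxes of fixed size, with $j$ large, shows that $Zu\in\cO^m$ for every smooth $Z$ tangent to $\Gamma$. The fields in \eqref{interp} are combinations of such $Z$ with locally bounded coefficients.

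Clearly $w,b\in\cO^0$. Assuming $w,b\in\cO^m$ for an integer $m\ge0$, we prove that $w,b\in\cO^{m+1}$.

\emph{Step 1.} Equation \eqref{d3} and $\sigma|_{t=0}=0$ give $\sigma\in\cO^m$. Then \eqref{d2} and \eqref{interp} give $\nabla q\in\cO^m$. Since $q=0$ on $\Gamma$, we have $q\in\cO^{m+1}$.

\emph{Step 2.} By \eqref{d4}, $\dv b\in\cO^m$ and $\curl b=0$. As $\partial_yb\in\cO^m$, both $\nabla r\cdot\partial_rb$ and $\nabla r\wedge\partial_rb$ are in $\cO^m$. Hence $\partial_rb\in\cO^m$, and $b\in\cO^{m+1}$ because $b=0$ on $\Gamma$.

\emph{Step 3.} Let $w_\perp=w\cdot\nabla r$. We have $\dv w-\partial_rw_\perp\in\cO^m$ and $w\cdot\nabla h_2-H_2w_\perp\in\cO^{m+1}$. So \eqref{d1} yields
\[
r\partial_rw_\perp+\beta_0w_\perp\in\cO^{m+1},\qquad\beta_0(t,y)=\frac{H_2}{\kappa H_1}\Big|_{r=0}>0 .
\]
Multiply by $r^{\beta_0-1}$ and integrate from $r=0$. Since $w_\perp$ is bounded, we get $w_\perp\in\cO^{m+1}$.

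\emph{Step 4.} For $j<n$ let $X_j=\partial_{y_j}X$ and $w_{(j)}=w\cdot X_j$. Take the scalar product of \eqref{d2} with $X_j$. The terms $X_j\cdot\nabla q=\partial_{y_j}q$, $\sigma X_j\cdot\nabla h_2=\sigma r\,\partial_{y_j}H_2$ and $X_j\cdot b$ lie in $\cO^{m+1}$. Since $X_1,\dots,X_{n-1},\nabla r$ form a basis, Step 3 gives
\[
|\partial_tw_{(j)}|\le C\sum_{i<n}|w_{(i)}|+\cO^{m+1}.
\]
At $t=0$, the condition $\curl w=0$ implies $\partial_rw_{(j)}=\partial_{y_j}(w\cdot\partial_rX)\in\cO^m$, and $w_{(j)}=0$ for $r=0$ by \eqref{data}. Thus $w_{(j)}|_{t=0}\in\cO^{m+1}$. Gronwall's lemma now gives $w_{(j)}\in\cO^{m+1}$, so $w\in\cO^{m+1}$.

By induction all four functions lie in every $\cO^m$. By \eqref{interp}, so do their first derivatives.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

Introduce
\[
Y=(\sigma,\ h\nabla\sigma,\ h\curl w),\qquad\Xi=(q,w,b,Y).
\]
By \eqref{data}, $Y=0$ at $t=0$.

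\begin{lemma}\label{lem:system}
On each compact subset of $Q\cup\Gamma$ there is a constant $M$ such that
\begin{gather}
|\cP q|\le M\big(|q|+|Dq|+|\nabla q|+|w|+h|\nabla w|+|b|+|Y|\big),\label{s1}\\
h\big(|\dv w|+|\curl w|+|\dv b|+|\curl b|\big)\le M\big(|q|+|Dq|+|w|+|Y|\big),\label{s2}\\
|DY|\le M\big(|Y|+|w|+h|\nabla w|+h|\nabla q|\big).\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
We use $|Dh|\le Ch$ and $[D,\partial_i]=-\partial_iv_1\cdot\nabla$. Applying $D$ to \eqref{d1} gives
\[
D^2q+\kappa h\dv(Dw)=O\big(|Dw|+|w|+h|\nabla w|+|q|+|Dq|\big).
\]
By \eqref{d2}, $Dw=O(|\nabla q|+|\sigma|+|b|+|w|)$ and
\[
\dv(Dw)=-\theta_1\Delta q-\dv b+O\big(|\nabla q|+|\sigma|+|\nabla\sigma|+|w|+|\nabla w|\big).
\]
Together with \eqref{d4}, this proves \eqref{s1}. Inequality \eqref{s2} follows from \eqref{d1} and \eqref{d4}. The curl of \eqref{d2} and the gradient of \eqref{d3} give
\[
D\curl w=-\nabla\theta_1\wedge\nabla q-\nabla\sigma\wedge\nabla h_2+O(|w|+|\nabla w|),\qquad D\nabla\sigma=O(|\nabla\sigma|+|w|+|\nabla w|).
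\]
These and \eqref{d3} imply \eqref{s3}.
\end{proof}

The next lemma combines the three types of estimate. It will be used both at the boundary and in the interior. We write $\partial$ for the derivatives in $(t,x)$.

\begin{lemma}\label{lem:close}
Let $O\subset Q$ be open and relatively compact in $Q\cup\Gamma$, and suppose that \eqref{s1}--\eqref{s3} hold in $O$. Let $\phi$ be a weight such that all smooth, compactly supported $\tilde q,\tilde w,\tilde Y$ in $O$ with $\tilde Y|_{t=0}=0$ satisfy
\begin{gather}
\tau^{1/2}\Big(\delta^{-1}\big\|\,|\tilde q|+|D\tilde q|+h|\nabla\tilde q|\,\big\|_\phi+\|\nabla\tilde q\|_\phi\Big)\le C_0\|\cP\tilde q\|_\phi,\label{W}\\
\tau^{1/2}\|\tilde w\|_\phi+\tau^{-1/2}\|h\nabla\tilde w\|_\phi\le C_0\big(\|h\dv\tilde w\|_\phi+\|h\curl\tilde w\|_\phi\big),\label{E}\\
\tau^{1/2}\|\tilde Y\|_\phi\le C_0\,\delta\,\|D\tilde Y\|_\phi .\label{Tr}
\end{gather}
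There are $\delta_0,\tau_1>0$, depending only on $C_0$ and $M$, such that if $\delta\le\delta_0$ and $\tau\ge\tau_1$, then
\[
\|\chi\Xi\|_\phi\le C\|R\|_\phi,\qquad R=\big(|\partial\chi|+|\partial^2\chi|\big)\big(|\Xi|+|\partial q|\big),
\]
for every smooth $\chi$ for which $\chi\Xi$ has compact support in $O$. The constant $C$ does not depend on $\tau$ or $\chi$.
\end{lemma}

\begin{proof}
The functions $(\tilde q,\tilde w,\tilde b,\tilde Y)=\chi\Xi$ satisfy \eqref{s1}--\eqref{s3} with a multiple of $R$ added on the right. Let $\mathcal R$ be the corresponding multiple of $\|R\|_\phi$, and put
\begin{gather*}
N_1=\big\|\,|\tilde q|+|D\tilde q|+h|\nabla\tilde q|\,\big\|_\phi,\qquad N_3=\|\tilde Y\|_\phi,\\
N_2=\tau^{1/2}\big(\|\tilde w\|_\phi+\|\tilde b\|_\phi\big)+\tau^{-1/2}\|h\nabla\tilde w\|_\phi .
\end{gather*}
Assume $\delta\le1\le\tau$. Apply \eqref{W}, then \eqref{E} to $\tilde w$ and $\tilde b$, and then \eqref{Tr}. With $C$ depending only on $C_0$ and $M$, we obtain
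\begin{align*}
\tau^{1/2}\big(\delta^{-1}N_1+\|\nabla\tilde q\|_\phi\big)&\le C\big(N_1+\|\nabla\tilde q\|_\phi+\tau^{1/2}N_2+N_3+\mathcal R\big),\\
N_2&\le C\big(N_1+\tau^{-1/2}N_2+N_3+\mathcal R\big),\\
\tau^{1/2}N_3&\le C\delta\big(N_1+\tau^{1/2}N_2+N_3+\mathcal R\big).
\end{align*}
For large $\tau$ these inequalities give
\[
N_2\le C(N_1+N_3+\mathcal R),\qquad N_1+N_3\le C\delta(N_1+N_2+N_3+\mathcal R).
\]
For small $\delta$ we conclude that $N_1+N_2+N_3\le C\mathcal R$.
\end{proof}

We now check \eqref{W}--\eqref{Tr} for $O=\cL_\eps$, the weight \eqref{weight} with $k\ge2$, and $\delta=k^{-1/2}$. The constant $C_0$ will not depend on $k$, provided that $\eps\le\delta^2$ is small in terms of $k$ and that $\tau$ is large. The measures $dt\,dx$ and $dt\,dy\,dr$ are comparable, and so are $h$ and $r$.

In the coordinates $(t,y,r)$ we have $\cP\tilde q=P\tilde q+O(|\nabla\tilde q|)$, where $P$ is the operator of Section~\ref{se:carleman} with
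\[
\alpha=1,\qquad A^{ij}=\kappa\theta_1H_1\,\nabla a^i\cdot\nabla a^j\in C^1(\overline\cC).
\]
Theorem~\ref{thm:carleman} gives, after absorbing the first order term,
\[
\tau^{1/2}\big(\|r^{-1/2}D\tilde q\|_\phi+\|\nabla\tilde q\|_\phi\big)+\tau^{3/2}\|\tilde q/r\|_\phi\le C\|\cP\tilde q\|_\phi .
\]
Since $r\le\eps\le\delta^2$ in $\cL_\eps$, this implies \eqref{W}.

Next, $\nabla\phi=-\tau r^{-1}V$ with $V=\nabla r-kr\nabla\zeta/\zeta$. As $r/\zeta\le\eps$, we have $V=\nabla r+O(k\eps)$ and $r\nabla V=O(k\eps)$. Therefore
\[
\Delta\phi=\tau r^{-2}\big(|\nabla r|^2+O(k\eps)\big),\qquad|\nabla\phi|\le C\tau/r,\qquad|\nabla\bn|\le Ck\eps/r .
\]
Apply Lemma~\ref{lem:divcurl} at each time, with $s=r$, to the field $h\tilde w$, and integrate the square of the result in $t$. The terms containing $\nabla h$ are $O(\|\tilde w\|_\phi)$ and are absorbed for large $\tau$. This proves \eqref{E}.

Finally, $t\,\partial_t\phi=-2k\tau t^2/(T^2\zeta)\le-2k\tau t^2/T^2$. Lemma~\ref{lem:transport}, applied along each particle path, gives \eqref{Tr}.

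Fix $k$ so large that $\delta\le\delta_0$, and then fix $\eps$. Apply Lemma~\ref{lem:close} with the cut-off functions \eqref{cutoff}. By Lemma~\ref{lem:flat}, the remainders $R$ are flat uniformly in $j$. Letting $j\to\infty$ as in the proof of Theorem~\ref{thm:linear}, we obtain \eqref{finish} with $\Xi$ in place of $q$. Hence $\Xi=0$ in $\cL_{\eps/4}$, which is a one-sided neighbourhood of the path. The reduction of $T$ was arbitrarily small, so the theorem is proved. \qed

\subsection{Determination of the interior}

We now observe the entire surface of a bounded body of gas. Assume that $Q\cup\Gamma\subset\{|t|<T\}$ and that $(Q\cup\Gamma)\cap\{|t|\le T'\}$ is compact for every $T'<T$. Let
\[
g=-dt^2+c^{-2}|dx-v_1dt|^2
\]
be the acoustic metric of the first flow, and define $g_+$ by reversing the sign of $dt^2$.

\begin{theorem}\label{thm:global}
Let two regular flows in $Q\cup\Gamma$ have the same $\gamma,K,f$. Suppose that $\nabla U_1=\nabla U_2$ on $\Gamma$ and that \eqref{data} holds on the whole slice $t=0$. Let $\Psi\in C^\infty(Q)$ be such that $\{\Psi>0\}\subset\{|t|\le T'\}$ for some $T'<T$. Assume that there are a smooth function $\mu_0$ and a constant $\beta>0$ such that, on $\{\Psi>0\}$,
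\begin{equation}\label{pseudo}
g(d\Psi,d\Psi)>0,\qquad\Hess\Psi-\mu_0g>0\ \text{ on }\ker d\Psi,\qquad t\,D\Psi\le-\beta t^2 .
\end{equation}
Then $(h_1,v_1,\theta_1,\nabla U_1)=(h_2,v_2,\theta_2,\nabla U_2)$ on $\{\Psi>0\}$.
\end{theorem}

\begin{proof}
Every point of $\Gamma$ lies on a particle path defined for $|t|<T$. By Theorem~\ref{thm:local}, $\Xi$ vanishes near $\Gamma$. So its support $\mathcal S$ meets $\{|t|\le T'\}$ in a compact subset of $Q$. If the conclusion fails, $\Psi$ has a maximum $c_1>0$ on $\mathcal S$. Fix an open neighbourhood $O'$ of $\mathcal S\cap\{\Psi\ge c_1/2\}$ that is relatively compact in $\{\Psi>0\}$. For large $\lambda$ put
\[
O=O'\cap\{|\Psi-c_1|<1/\lambda\},\qquad F=e^{\lambda(\Psi-c_1)},\qquad\phi=\tau F,\qquad\delta=\lambda^{-1/2}.
\]
On $O$ we have $e^{-1}\le F\le e$, and $h$ is bounded above and below. We verify \eqref{W}--\eqref{Tr} with $C_0$ independent of $\lambda$, for $\tau$ large in terms of $\lambda$.

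In Lemma~\ref{lem:identity} choose $\mu=2\tau\lambda F\mu_0-\Box\phi$, so that $m=2\tau\lambda F\mu_0$ and $|d\mu|_+\le C(\lambda)\tau$. By \eqref{pseudo} and compactness, for large $\lambda$,
\begin{align*}
2\Hess\phi-mg&=2\tau\lambda F\big(\Hess\Psi-\mu_0g+\lambda\,d\Psi^2\big)\ge C^{-1}\tau\lambda\,g_+,\\
(2\Hess\phi+mg)(d\phi,d\phi)&=2(\tau\lambda F)^3\big(\lambda\,g(d\Psi,d\Psi)^2+O(1)\big)\ge C^{-1}\tau^3\lambda^3 .
\end{align*}
Since $\Box+\cP$ has order one, the absorptions made in the proof of Theorem~\ref{thm:carleman} yield
\[
\tau\lambda\|\partial\tilde q\|_\phi^2+\tau^3\lambda^3\|\tilde q\|_\phi^2\le C\|\cP\tilde q\|_\phi^2 .
\]
This implies \eqref{W}. The first condition in \eqref{pseudo} gives $\nabla\Psi\ne0$. Hence $\Delta\phi\ge C^{-1}\tau\lambda^2$, $|\nabla\phi|\le C\tau\lambda$ and $|\nabla\bn|\le C$, and Lemma~\ref{lem:divcurl} with $s=1/\lambda$ gives \eqref{E}. Lastly $t\,D\phi\le-e^{-1}\beta\tau\lambda t^2$, so Lemma~\ref{lem:transport} along particle paths gives \eqref{Tr}.

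Fix $\lambda$ so large that $\delta\le\delta_0$. With $\chi$ as in \eqref{cutoff}, the product $\chi\big(\lambda(c_1-\Psi)\big)\,\Xi$ has compact support in $O$. The derivatives of the cut-off are supported where $F\le e^{-1/2}$. Lemma~\ref{lem:close} therefore gives
\[
\exp(\tau e^{-1/4})\,\|\Xi\|_{L^2(\{\Psi>c_1-1/(4\lambda)\})}\le C'\exp(\tau e^{-1/2}).
\]
Letting $\tau\to\infty$, we find that $\Xi=0$ where $\Psi>c_1-1/(4\lambda)$. This contradicts the definition of $c_1$.
\end{proof}

Condition \eqref{pseudo} involves only the first flow, and it can be checked near a spherical equilibrium. Let $\mathbb B\subset\R^n$ be a ball centred at $0$. Let $\bar c>0$ be a smooth radial function in $\mathbb B$ that is nonincreasing in $|a|$, and suppose that $\bar c^2\in C^1(\overline{\mathbb B})$ has a simple zero on $\partial\mathbb B$. The sound speed of a Lane--Emden star is an example. Suppose that the particle paths of the first flow are labelled as $x=X(t,a)$, $a\in\overline{\mathbb B}$, where $X(t,\cdot)$ is a diffeomorphism onto the closed slice at time $t$, smooth in $\mathbb B$. Define
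\[
G_{ij}(t,a)=\frac{\bar c(a)^2}{c(t,X(t,a))^2}\,\partial_iX\cdot\partial_jX .
\]
For the star at rest, $G$ is the identity matrix $I$.

\begin{corollary}\label{cor:star}
There are $T,\eps>0$, depending only on $\bar c$ and $n$, with the following property. Suppose that a regular flow satisfies $\|G-I\|_{C^1((-T,T)\times\mathbb B)}\le\eps$. Let a second regular flow, with the same $\gamma,K,f$, have the same free surface and the same gravitational field on it for $|t|<T$, and let \eqref{data} hold on the slice $t=0$. Then the two flows have the same $h$, $v$ and $\theta$ on that whole slice.
\end{corollary}

\begin{proof}
In the coordinates $(t,a)$ we have $D=\partial_t$ and $g=-dt^2+g_0$, with $g_0=\bar c^{-2}G$. Let $s=\int_0^{|a|}\bar c^{-1}$, whose supremum $s_0$ is finite, and let $\xi=d|a|$. The formula for the Hessian under a conformal change gives, for $a\ne0$,
\[
\bar c^2\Hess_{g_0}\frac{s^2}2=\xi^2+s\bar c\,\Hess_G|a|+s|\bar c'|\big(|\xi|_G^2\,G-\xi^2\big).
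\]
Here $\Hess_G|a|=|a|^{-1}(I-\xi^2)+O(\eps)$. The last bracket is nonnegative by the Cauchy--Schwarz inequality, and it equals $I-\xi^2+O(\eps)$. So the right side is at least
\[
\xi^2+\omega\,(I-\xi^2)-C\eps I,\qquad\omega=\frac{s\bar c}{|a|}+\min(1,s|\bar c'|).
\]
The function $\omega$ is continuous and positive, and it tends to $1$ both at the centre and at $\partial\mathbb B$. Put $4\beta=\min(1,\inf\omega)>0$. For small $\eps$ we have $\Hess_{g_0}(s^2/2)\ge3\beta g_0$.

Fix $T>s_0/\sqrt\beta$ and set $\Psi=\frac12(s^2-\beta t^2)$. The Christoffel symbols of $g$ with a time index are $O(\eps)$ in the norm $|\cdot|_+$, and $|d\Psi|_+$ is bounded. Hence, for small $\eps$,
\[
\Hess\Psi-2\beta g\ge3\beta g_0-\beta\,dt^2-2\beta g-C\eps g_+=(\beta-C\eps)g_+>0 .
\]
On $\{\Psi>0\}$ we also have $|t|<s_0/\sqrt\beta$, $t\,D\Psi=-\beta t^2$ and
\[
g(d\Psi,d\Psi)=s^2|\xi|_G^2-\beta^2t^2\ge s^2\big(|\xi|_G^2-\beta\big)>0 .
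\]
Thus Theorem~\ref{thm:global} applies. The set $\{\Psi>0\}$ contains the slice $t=0$ except for the point $a=0$, where equality follows by continuity.
\end{proof}

The second flow in Corollary~\ref{cor:star} need not be close to equilibrium.

\begin{remark}
Theorem~\ref{thm:local} applies to the two-dimensional shallow water equations over any smooth bottom, with the Coriolis force if desired. Among regular flows with a given vorticity and a given velocity on the shoreline at one instant, the position of the shoreline as a function of time determines the depth and the velocity near the shore. This holds for waves of any amplitude, and for observations along an arbitrarily short stretch of coast during an arbitrarily short time around that instant.
\end{remark}

\end{document}
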